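\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\qv}{\langle B\rangle}

\begin{document}

\title{Riemann Sums, $G$--Brownian Motion and a Short Proof of
Peng's Existence and Uniqueness Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract. }{\small We give a short proof of Peng's theorem
that a stochastic differential equation with Lipschitz coefficients, driven by
$G$--Brownian motion, has a unique solution in $M_G^2$. The integrals with
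respect to $t$, $\qv$ and $B$ are constructed together, with their
mean--square bound, from one lemma on finite sums. The proof uses no
conditional expectation on the completed spaces, no independence or
distributional property of $\qv$, and no probability measure on the path
space. The same lemma gives a short proof of It\^o's formula.}

\medskip
\noindent\textbf{MSC Classification Numbers: }60H10, 60H05, 60G65, 35K55

\section{Introduction}

It\^o's existence theorem for stochastic differential equations \cite{Ito}
rests on a mean--square bound for the integrals, followed by Picard's
iteration. In 2006 Peng \cite{Peng} carried it over to $G$--Brownian motion
$B$, whose expectation $\E$ is sublinear and is generated by a nonlinear heat
equation. The quadratic variation $\qv$ is then random and appears as a third
integrator. Peng's theorem states that, for Lipschitz functions
$b,h,\sigma:\R^n\to\R^n$, any $X_0\in\R^n$ and any horizon $T$, the equation
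\begin{equation}\label{SDE}
X_t=X_0+\int_0^t b(X_s)\,ds+\int_0^t h(X_s)\,d\qv_s+\int_0^t\sigma(X_s)\,dB_s,
\qquad t\in[0,T],
\end{equation}
has exactly one solution in $M_G^2(0,T;\R^n)$.

The fixed point argument takes a few lines in every treatment. The length of
the proof lies in constructing the integrals and bounding them in mean square.
In \cite{Peng} and \cite{PengMulti} one first develops the conditional
$G$--expectation on a completed space. With it one constructs the integral
with respect to $B$, then $\qv$ and the conditional moments of its increments,
and then the integral with respect to $\qv$. Peng's book
\cite[Chapters III and V]{PengBook}, which contains the simplest complete
proof we know, goes on to determine the distribution of $\qv$ and to bound its
increments by the time step. Gao \cite{Gao} obtains stronger, maximal
inequalities from the representation of $\E$ by a family of probability
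measures \cite{DHP}; see also \cite{BaiLin}.

In this paper we estimate nothing but the finite sums
\[
\sum_k\big(\alpha_k\,\Delta t_k+\eta_k\,(\Delta B_k)^2+\beta_k\,\Delta B_k\big)
\]
to construct the integrals. These sums are explicit functions of finitely many
increments, so the definition of $\E$ applies to them directly. The middle
term is handled by the triangle inequality, because $(\Delta B_k)^2$ has norm
$\sqrt3\,\Delta t_k$. Refining the partition changes the sum by a small sum of
the third type. These two observations (Lemma \ref{sums}) give all three
integrals and their bound at once, and $\qv$ comes out as a special case. The
theory of conditional expectation and the separate study of $\qv$ drop out of
the proof. Apart from elementary Banach space theory, the only result we quote
is the well--posedness of the $G$--heat equation, on which the definition of
$\E$ itself rests.

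The ingredients have earlier sources. The construction of $\E$ and the use of
polynomial solutions are Peng's \cite{Peng2005,Peng,PengMulti}, the function
class $\cC$ below is taken from \cite{PengBook}, and the induction proving
(\ref{mart}) is the usual one. The identity for a squared increment in Lemma
\ref{sums} is the classical summation by parts. Peng uses it to define $\qv$,
and a weighted, integrated form appears in Li and Peng \cite[Section 2]{LiPeng}.
Keeping squared increments in Taylor's formula is also classical; see
F\"ollmer \cite{Follmer}. We claim nothing new in the fixed point step. Our
contribution is to apply the identity to the weighted sums before any limit is
taken, which makes the intermediate theory unnecessary.

Sections 2--4 set up the $G$--expectation and compute with one increment.
Section 5 constructs the integrals and also proves It\^o's formula, which is
not needed afterwards. Section 6 proves the theorem. The Appendix checks that
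our spaces are those of \cite{Peng}.

\section{Nonlinear expectation and its norm}

Let $\cC(\R^m)$ be the space of functions $\phi:\R^m\to\R$ such that, for some
$C>0$ and some integer $k\ge1$,
\[
|\phi(x)-\phi(y)|\le C(1+|x|^k+|y|^k)|x-y|,\qquad x,y\in\R^m .
\]
This class contains all polynomials and all Lipschitz functions, and it is
closed under composition. Let $\cH$ be a space of real functions on a set which
is closed under composition with functions of class $\cC$.

\begin{definition}
A \textbf{sublinear expectation} is a functional $\E:\cH\to\R$ which is
monotone, subadditive and positively homogeneous, and which preserves constants.
\end{definition}

Such a functional satisfies $|\E[X]-\E[Y]|\le\E[|X-Y|]$. For a vector $X$ with
components in $\cH$ we write $X\in\cH$ as well, and put
$\|X\|=\E[|X|^2]^{1/2}$. Applying $\E$ to
$2|X||Y|\le\lambda|X|^2+\lambda^{-1}|Y|^2$ and optimizing over $\lambda>0$
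gives
\begin{equation}\label{CS}
\E[|X||Y|]\le\|X\|\,\|Y\|,\qquad\text{and hence}\qquad\|X+Y\|\le\|X\|+\|Y\|.
\end{equation}

\section{The $G$--normal distribution}

Fix $\sigma_0\in[0,1]$ and let $G(a)=\frac12(a^+-\sigma_0^2a^-)$. We quote the
following standard result on viscosity solutions; see \cite{CIL} for the
general theory and \cite[Appendix C]{PengBook} for data of polynomial growth.

\begin{proposition}
For $\phi\in\cC(\R)$ the problem
\[
\partial_tu=G(\partial_{xx}^2u),\qquad u(0,\cdot)=\phi,
\]
has a unique continuous viscosity solution on $[0,\infty)\times\R$ which grows
at most polynomially in $x$, locally uniformly in $t$. The map
$\phi\mapsto P_t\phi:=u(t,\cdot)$ is monotone and subadditive.
\end{proposition}

By uniqueness, $P_t$ preserves constants, is positively homogeneous and
commutes with translations. So $\phi\mapsto P_t\phi(0)$ is a sublinear
expectation on $\cC(\R)$, the \textbf{$G$--normal distribution} of variance
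$t$. If $\psi\in\cC(\R^{m+1})$, then $x\mapsto P_t(\psi(x,\cdot))(0)$ belongs
to $\cC(\R^m)$, since
\[
|P_t(\psi(x,\cdot))(0)-P_t(\psi(y,\cdot))(0)|
\le C\big(1+|x|^k+|y|^k+P_t(|\cdot|^k)(0)\big)|x-y|.
\]
In particular $P_t\phi\in\cC(\R)$, and uniqueness gives $P_sP_t=P_{s+t}$.

We need one computation. The Gaussian convolution $u$ of a convex polynomial
$\phi$ is a polynomial in $(t,x)$ and is convex in $x$. Thus
$\partial_tu=\frac12\partial^2_{xx}u=G(\partial^2_{xx}u)$, and $u(t,\cdot)=P_t\phi$.
With $\mu_m=1\cdot3\cdots(2m-1)$, it follows that
\begin{equation}\label{poly}
P_t\phi(0)=y+c\,\mu_mt^m\qquad\text{for }\phi(z)=y+az+cz^{2m},\quad c\ge0,\ m\ge1.
\end{equation}

\section{$G$--Brownian motion and $G$--expectation}

Fix $T>0$. Let $B$ be the coordinate process on the space of continuous real
paths starting at $0$. For $t\le T$, let $\cH_t$ consist of the functions
$\phi(B_{s_1},\dots,B_{s_m})$ with $m\ge1$, $s_i\le t$ and $\phi\in\cC(\R^m)$.
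For a partition $\pi=\{0=t_0<\dots<t_N=T\}$ we write
\[
\delta_k=t_{k+1}-t_k,\qquad D_k=B_{t_{k+1}}-B_{t_k},\qquad|\pi|=\max_k\delta_k .
\]

\begin{definition}
Write $X\in\cH_T$ as $\phi_N(D_0,\dots,D_{N-1})$ for a suitable partition, and
integrate out the increments one at a time, starting from the last:
\[
\phi_k(x_0,\dots,x_{k-1})=P_{\delta_k}\big(\phi_{k+1}(x_0,\dots,x_{k-1},\cdot)\big)(0).
\]
The \textbf{$G$--expectation} of $X$ is the number $\E[X]=\phi_0$. Under $\E$,
the process $B$ is called \textbf{$G$--Brownian motion}.
\end{definition}

Inserting a point in the partition replaces one operator
$P_{\delta'+\delta''}$ by $P_{\delta'}P_{\delta''}$. So $\E$ is well defined,
and it is a sublinear expectation because each step is one.

\begin{lemma}\label{step}
Let $s<t$, $D=B_t-B_s$, and let $Y,\xi\in\cH_s$ be $\R^n$--valued. Then
\begin{align}
\|Y+\xi D\|^2&\le\|Y\|^2+(t-s)\|\xi\|^2,\label{orth}\\
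\|\xi D^m\|^2&=\mu_m(t-s)^m\|\xi\|^2,\qquad m\ge1.\label{mom}
\end{align}
\end{lemma}

\begin{proof}
Use a partition in which $s$ and $t$ are consecutive points. By (\ref{poly}),
integrating out $D$ turns $|Y|^2+2(Y\cdot\xi)D+|\xi|^2D^2$ into
$|Y|^2+(t-s)|\xi|^2$, and turns $|\xi|^2D^{2m}$ into $\mu_m(t-s)^m|\xi|^2$.
Now use subadditivity and homogeneity.
\end{proof}

Let $L_G^2(\cF_t)$ and $L^1_G(\cF_t)$ be the completions of $\cH_t$ for
$\|\cdot\|$ and $\E[|\cdot|]$, elements of norm zero being identified with
$0$. The first space embeds in the second (see the Appendix). A Lipschitz
function acts on $L_G^2$ by continuous extension, with the same Lipschitz
constant.

\section{It\^o's integral}

\subsection{Spaces of processes}

A process $\theta$ is \textbf{simple on $\pi$} if $\theta_t=\theta_k\in\cH_{t_k}$
for $t\in[t_k,t_{k+1})$. It is then simple on every refinement of $\pi$. The
space $M_G^2(0,T;\R^d)$, or $M$ for short, is the completion of the
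$\R^d$--valued simple processes for the norm
\[
\|\theta\|_M=\Big(\int_0^T\|\theta_t\|^2dt\Big)^{1/2}.
\]
We regard it as a closed subspace of the Bochner space
$L^2(0,T;L_G^2(\cF_T;\R^d))$. It has two elementary properties.

\begin{itemize}
\item[(a)] If $\theta\in M$ and $f$ is Lipschitz, then $\mathbf 1_{[s,t)}\theta$
and $f(\theta)$ belong to $M$. Indeed, both operations are continuous on the
Bochner space and preserve simple processes.
\item[(b)] A continuous curve $t\mapsto X_t$ with $X_t\in L_G^2(\cF_t)$ belongs
to $M$. Indeed, it is a uniform limit of simple processes: on a fine
partition, approximate each $X_{t_k}$ by an element of $\cH_{t_k}$.
\end{itemize}

\subsection{Riemann sums}

Let $\theta=(\alpha,\eta,\beta)$ be simple on $\pi$, with $\alpha,\eta,\beta$
taking values in $\R^n$. Set
\[
S_\pi(\theta)=\sum_k\big(\alpha_k\delta_k+\eta_kD_k^2+\beta_kD_k\big),
\qquad\kappa=1+3\sqrt T .
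\]

\begin{lemma}\label{sums}
For every refinement $\pi'$ of $\pi$,
\[
\|S_\pi(\theta)\|\le\kappa\|\theta\|_M,\qquad
\|S_\pi(\theta)-S_{\pi'}(\theta)\|\le2|\pi|^{1/2}\|\theta\|_M .
\]
\end{lemma}

\begin{proof}
Adding one term at a time and using (\ref{orth}), we get
\begin{equation}\label{mart}
\Big\|\sum_k\beta_kD_k\Big\|^2\le\sum_k\|\beta_k\|^2\delta_k=\|\beta\|_M^2 .
\end{equation}
By the triangle inequality and (\ref{mom}) with $m=2$,
\[
\Big\|\sum_k(\alpha_k\delta_k+\eta_kD_k^2)\Big\|
\le\sum_k\big(\|\alpha_k\|+\sqrt3\,\|\eta_k\|\big)\delta_k\le3\sqrt T\,\|\theta\|_M .
\]
This proves the first bound.

Let $s_j$ and $D_j'$ be the points and increments of $\pi'$. Refinement does
not change the sums involving $\alpha$ and $\beta$, while
\[
D_k^2=\sum_{j:\ t_k\le s_j<t_{k+1}}\big((D_j')^2+2(B_{s_j}-B_{t_k})D_j'\big).
\]
Hence $S_\pi(\theta)-S_{\pi'}(\theta)=\sum_j\gamma_jD_j'$, where
$\gamma_j=2\eta_k(B_{s_j}-B_{t_k})\in\cH_{s_j}$ for $t_k\le s_j<t_{k+1}$. By
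(\ref{mom}) with $m=1$ we have $\|\gamma_j\|^2\le4|\pi|\,\|\eta_k\|^2$. The
second bound now follows from (\ref{mart}), applied to $\gamma$ on $\pi'$.
\end{proof}

Any two partitions have a common refinement. So, for simple $\theta$, the sums
$S_\pi(\theta)$ converge in $L_G^2(\cF_T)$ as $|\pi|\to0$. The limit
$I(\theta)$ is linear in $\theta$, and
\begin{equation}\label{error}
\|I(\theta)\|\le\kappa\|\theta\|_M,\qquad
\|I(\theta)-S_\pi(\theta)\|\le2|\pi|^{1/2}\|\theta\|_M
\end{equation}
whenever $\theta$ is simple on $\pi$. We extend $I$ to $M$ by continuity and
put $I_t(\theta)=I(\mathbf 1_{[0,t)}\theta)$. This lies in $L_G^2(\cF_t)$, being a
limit of sums in $\cH_t$. The first bound in (\ref{error}) gives
\begin{equation}\label{main}
\|I_t(\theta)-I_s(\theta)\|^2\le\kappa^2\int_s^t\|\theta_u\|^2du,
\qquad\theta\in M,\quad0\le s\le t\le T.
\end{equation}
Thus $t\mapsto I_t(\theta)$ is continuous, and it belongs to $M$ by (b).

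\subsection{The quadratic variation}

It remains to recognize $I_t$. The choice $\theta=(0,1,0)$ shows that the sums
of squared increments of $B$ over partitions of $[0,t]$ converge in $L_G^2$.
Their limit is, by definition, $\qv_t$. Now let $\theta$ be simple on $\pi$,
group the terms of $S_{\pi'}(\theta)$ according to the intervals of $\pi$, and
let $|\pi'|\to0$. By (\ref{CS}) we obtain, in $L_G^1$,
\begin{equation}\label{ident}
I(\theta)=\sum_k\big(\alpha_k\delta_k+\eta_k(\qv_{t_{k+1}}-\qv_{t_k})+\beta_kD_k\big).
\end{equation}
The three integrals of \cite{Peng} are defined as the continuous extensions of
the three sums on the right. Therefore
\[
I_t(\theta)=\int_0^t\alpha_s\,ds+\int_0^t\eta_s\,d\qv_s+\int_0^t\beta_s\,dB_s,
\qquad\theta\in M.
\]

\subsection{It\^o's formula}

The same sums give the It\^o formula of \cite{Peng}. One remainder estimate
replaces the separate estimates for the products of increments of $t$, $B$ and
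$\qv$.

\begin{proposition}
Let $\Phi\in C^2(\R^n)$, with $\nabla\Phi$ bounded and $\nabla^2\Phi$ bounded
and Lipschitz. Let $\theta=(\alpha,\eta,\beta)\in M$ be bounded, let
$0\le s<t\le T$ and $X_s\in L_G^2(\cF_s;\R^n)$, and put
$X_u=X_s+I_u(\theta)-I_s(\theta)$ for $u\in[s,t]$. Then, in $L_G^2(\cF_t)$,
\begin{align*}
\Phi(X_t)-\Phi(X_s)={}&\int_s^t\nabla\Phi(X_u)\cdot\alpha_u\,du
+\int_s^t\nabla\Phi(X_u)\cdot\beta_u\,dB_u\\
&+\int_s^t\big(\nabla\Phi(X_u)\cdot\eta_u
+\tfrac12\nabla^2\Phi(X_u)\beta_u\cdot\beta_u\big)\,d\qv_u .
\end{align*}
\end{proposition}

\begin{proof}
We use partitions of $[s,t]$ and extend all processes by zero outside $[s,t)$.
Let $|\theta|\le R$. The right side is $I(A(X,\theta))$, where
\[
A(x,\theta)=\big(\nabla\Phi(x)\cdot\alpha,\ \
\nabla\Phi(x)\cdot\eta+\tfrac12\nabla^2\Phi(x)\beta\cdot\beta,\ \
\nabla\Phi(x)\cdot\beta\big)
\]
is Lipschitz on $\R^n\times\{|\theta|\le R\}$.

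Choose $\theta^j\to\theta$ in $M$, simple on partitions $\pi_j$ with
$|\pi_j|\to0$. After projecting onto the ball we may assume
$|\theta^j|\le R$. Choose $\xi^j\in\cH_s$ with $\xi^j\to X_s$. Omitting the
index $j$ from the values on $\pi_j$, define
\[
Y_0=\xi^j,\qquad Y_{k+1}=Y_k+w_k,\qquad w_k=\alpha_k\delta_k+\eta_kD_k^2+\beta_kD_k .
\]
By (\ref{error}), applied to the integrands cut off at $t_k$,
\[
\max_k\|Y_k-X_{t_k}\|\le\|\xi^j-X_s\|+\kappa\|\theta^j-\theta\|_M
+2|\pi_j|^{1/2}\|\theta^j\|_M\longrightarrow0 .
\]
Since $X$ is continuous on $[s,t]$, the simple process $Y^j$ with values $Y_k$
tends to $X$ in $M$. Hence $A(Y^j,\theta^j)\to A(X,\theta)$ in $M$, and
(\ref{error}) gives $S_{\pi_j}(A(Y^j,\theta^j))\to I(A(X,\theta))$.

The $k$th term of this sum differs from $\Phi(Y_{k+1})-\Phi(Y_k)$ by
\[
r_k=\Phi(Y_k+w_k)-\Phi(Y_k)-\nabla\Phi(Y_k)\cdot w_k
-\tfrac12\big(\nabla^2\Phi(Y_k)\beta_k\cdot\beta_k\big)D_k^2 .
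\]
Put $\rho=\delta_k^{1/2}+|D_k|$, so that $|\beta_kD_k|\le R\rho$ and
$|w_k-\beta_kD_k|\le R\rho^2$. Where $\rho\le1$, Taylor's formula gives
$|r_k|\le C\rho^3$. Where $\rho>1$, the bounds on $\nabla\Phi$ and
$\nabla^2\Phi$ give $|r_k|\le C\rho^2\le C\rho^3$. Here $C$ depends only on
$\Phi$ and $R$. By (\ref{mom}) with $m=3$ we get
$\|r_k\|\le C'\delta_k^{3/2}$, so $\|\sum_kr_k\|\le C'T|\pi_j|^{1/2}\to0$.
Finally, $\sum_k(\Phi(Y_{k+1})-\Phi(Y_k))$ telescopes and tends to
$\Phi(X_t)-\Phi(X_s)$.
\end{proof}

\section{Stochastic differential equations}

Let $K$ be a Lipschitz constant of $f=(b,h,\sigma):\R^n\to\R^{3n}$. For
$Y\in M=M_G^2(0,T;\R^n)$ put
\[
\Lambda(Y)_t=X_0+I_t(f(Y)).
\]
By (a), (b) and (\ref{main}), $\Lambda$ maps $M$ into itself. The solutions of
(\ref{SDE}) in $M$ are its fixed points. With $c=\kappa^2K^2$, (\ref{main})
also gives
\[
\|\Lambda(Y)_t-\Lambda(Y')_t\|^2\le c\int_0^t\|Y_s-Y_s'\|^2ds .
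\]
Hence the functions $g_m(t)=\int_0^t\|\Lambda^m(Y)_s-\Lambda^m(Y')_s\|^2ds$
satisfy $g_{m+1}(t)\le c\int_0^tg_m(s)\,ds$. By induction
$g_m(t)\le g_0(T)(ct)^m/m!$, and so
\[
\|\Lambda^m(Y)-\Lambda^m(Y')\|_M^2\le\frac{(cT)^m}{m!}\,\|Y-Y'\|_M^2 .
\]
Thus some power of $\Lambda$ is a contraction of the Banach space $M$, and
$\Lambda$ has exactly one fixed point $X$. Its continuous representative
$t\mapsto\Lambda(X)_t$ satisfies (\ref{SDE}) at every $t$. We have proved:

\begin{theorem}[Peng \cite{Peng}]
Let $\sigma_0\in[0,1]$, $T>0$ and $X_0\in\R^n$, and let
$b,h,\sigma:\R^n\to\R^n$ be Lipschitz. Then equation (\ref{SDE}) has one and
only one solution in $M_G^2(0,T;\R^n)$.
\end{theorem}

\begin{remark}
At the corresponding step, \cite{Peng} refers to $L^1$ bounds for the $ds$ and
$d\qv$ integrals, although mean--square bounds are needed. These are contained
in (\ref{main}).
\end{remark}

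\section{Appendix}

The spaces of \cite{Peng} are described slightly differently from ours. We
check that they are the same. Let $p_R$ denote the projection onto the closed
ball of radius $R$. It is $1$--Lipschitz, and $|v-p_R(v)|\le|v|^2/R$.

\medskip\noindent\textbf{Test functions.} In \cite{Peng} only bounded Lipschitz
$\phi$ are used. For these $P_t\phi$ is bounded by monotonicity, so our $P_t$
and $\E$ extend those of \cite{Peng}. If $\phi\in\cC(\R^m)$, then
$\phi\circ p_R$ is bounded and Lipschitz, and
\[
|\phi(v)-\phi(p_R(v))|\le C(1+2|v|^k)|v|^2/R .
\]
So the bounded Lipschitz cylinder functions are dense in $\cH_t$ for both
norms, and the completions do not change.

\medskip\noindent\textbf{The space $L_G^2$.} In \cite{Peng} this is the set of
$X\in L_G^1$ whose square lies in $L_G^1$, that is, for which $p_R(X)^2$
converges in $L_G^1$ as $R\to\infty$. In each of our two completions
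$p_R(X)\to X$, since this holds on $\cH_T$ and $p_R$ is $1$--Lipschitz. The
inequality
\[
\|p_R(X)-p_R(Y)\|^2\le2R\,\E[|X-Y|]
\]
shows that $p_R$ maps $L_G^1$ continuously into our $L_G^2$. If $X\in L_G^2$
vanishes in $L_G^1$, it follows that $p_R(X)=0$ in $L_G^2$ for all $R$, so
$X=0$. Thus $L_G^2$ embeds in $L_G^1$. If $X\in L_G^2$, then $p_R(X)^2$
converges in $L_G^1$ by (\ref{CS}). Conversely, if $X\in L^1_G$ and these
squares converge, then $p_R(X)$ is Cauchy in $L_G^2$, because
\[
|p_{R'}(x)-p_R(x)|^2\le p_{R'}(x)^2-p_R(x)^2,\qquad R\le R'.
\]
Hence $X\in L_G^2$, and the two definitions agree.

\medskip\noindent\textbf{Step processes.} In \cite{Peng} the values of a step
process may be any $\theta_k\in L_G^2(\cF_{t_k})$. Such a process is a limit in
$M$ of simple processes on the same partition, and (\ref{ident}) passes to the
limit by (\ref{CS}). So the space $M_G^2$ and the integrals are unchanged. The
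norm used there is $T^{-1/2}\|\cdot\|_M$.

\end{document}
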